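# Self-Adjoint Analytic Difference Operators with Reflection and the Cauchy Problem for the Nonlocal Toda Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruijsenaars obtained $N$-soliton solutions of a nonlocal Toda equation from reflectionless analytic difference operators. He asked for a self-adjoint spectral problem on $L^2(\mathbb R)$ that has his self-adjoint operators as its reflectionless members. We supply one. It consists of two operators $A_\pm$, defined for Schwartz data of any size. When the spectra of $A_+$ and $-A_-$ are disjoint, we construct scattering data and show that they determine the potentials and evolve linearly. Both reflection coefficients vanish precisely for Ruijsenaars' operators. We also solve the Cauchy problem by a Fredholm determinant. The solution is global if $\inf\sigma(A_+)+\inf\sigma(A_-)>0$, and head-on collisions of two solitons show that this threshold cannot be lowered.

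## 1 Introduction

In Refs. [1, 2, 3] (Parts I–III below), Ruijsenaars studied analytic difference operators (AΔOs)
$$A=T_i+V_a(x)T_{-i}+V_b(x),\qquad (T_{\pm i}f)(x)=f(x\mp i),\tag{1.1}$$
that have explicit reflectionless eigenfunctions. The main result of Part II is that they produce $N$-soliton solutions of
$$\ddot\Psi(x,t)=ie^{i[\Psi(x+i,t)-\Psi(x,t)]}-ie^{i[\Psi(x,t)-\Psi(x-i,t)]}.\tag{1.2}$$
Part III turns a subclass of them into self-adjoint operators. That construction uses the explicit eigenfunctions, so it does not extend to other potentials.

The Introduction of Part II poses the open problem of attaching to (1.2) a spectral problem for self-adjoint AΔOs on $L^2(\mathbb R)$ in which the operators of Part III are those without reflection. Later papers treat further reflectionless families [4] and special operators with reflection [5]. We know of no solution of this problem, and of no result on the Cauchy problem for (1.2). The present paper deals with both.

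Our spectral problem involves the two operators
$$A_\pm=T_i+e^{-i\Psi}\,T_{-i}\,e^{i\Psi}\pm\dot\Psi .\tag{1.3}$$
Right-moving solitons are bound states of $A_+$, and left-moving ones are bound states of $A_-$. In Section 2 we show that both operators are self-adjoint, without assuming analyticity or smallness of $\Psi$.

In Section 3 we construct their scattering data, assuming that $A_+$ and $-A_-$ have disjoint spectra. Section 4 shows that these data determine $(\Psi,\dot\Psi)$ (Theorem 4.1), and that the reflectionless pairs give exactly the operators of Part III (Theorem 4.2). Section 5 shows that (1.2) acts linearly on the data (Theorem 5.1). These three theorems answer Ruijsenaars' question.

In Section 6 we characterize the Cauchy data of smooth solutions, prove uniqueness, and express every smooth solution through a Fredholm determinant (Theorem 6.3). The data may, for instance, be Gaussians of any size. In Section 7 we prove global existence when the conserved quantity
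$$\gamma=\inf\sigma(A_+)+\inf\sigma(A_-)\tag{1.4}$$
is positive (Theorem 7.1). This covers every smooth solution with zero initial velocity. By contrast, every head-on two-soliton collision with $\gamma<0$ becomes singular.

Several ingredients have precedents. The plan of Section 3 is that of the Schrödinger theory [6]. The free resolvent kernel and the use of Casorati determinants can be found in Faddeev and Takhtajan [7]. The closest nonlocal scattering problem is that of the intermediate long wave equation [8]. Its direct theory was made rigorous, mostly for small potentials, by Perry and Wu [9]. Killip, Vişan and Wu [10] use an exponential conjugation of the resolvent similar to (3.2).

Section 5 adapts the known relation between the Toda lattice and the AKNS system [11, 12]. Lemma 6.2 is a version of the inverse theory of Dirac systems, which goes back to Krein [13]; see also [14, 15]. We prove the form that we need. The uniqueness proof in Section 6 ends with an argument of Bennewitz [16].

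## 2 A pair of self-adjoint AΔOs

We first fix notation. A function is called holomorphic on a closed strip if it is continuous there and holomorphic inside. Limits $x\to\pm\infty$ refer to $\operatorname{Re}x$ and are uniform in $\operatorname{Im}x$. Let $S=\{|\operatorname{Im}x|\le 1/2\}$, and put
$$u^\uparrow(x)=u(x+i/2),\qquad u^\downarrow(x)=u(x-i/2)\quad(x\in\mathbb R),\qquad \tilde u(x)=\overline{u(\bar x)}.$$
Let $\mathcal B$ be the algebra of smooth holomorphic functions on $S$ all of whose derivatives of positive order decay faster than any power. We write $\sigma_1,\sigma_3$ for the usual Pauli matrices, and $c$ for positive constants.

With $P=-i\partial_x$, the shifts $T_{\pm i}=e^{\pm P}$ are self-adjoint. Their domains are the Hardy spaces $H^2$ of $-1<\operatorname{Im}x<0$ and $0<\operatorname{Im}x<1$, respectively. We set $A_0=T_i+T_{-i}$.

Let $\mathcal Q$ be the set of real pairs $(\Psi,b)$ such that $\Psi'$ and $b$ are Schwartz functions and $\Psi(+\infty)=0$. With $s=e^{i\Psi}$ and $\delta=\pm$, define
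$$A_\delta=T_i+\bar s\,T_{-i}\,s+\delta b,\qquad \mathcal D(A_\delta)=\{f\in\mathcal D(T_i): sf\in\mathcal D(T_{-i})\}.\tag{2.1}$$
To analyze these operators we introduce
$$\theta(x)=\int_{\mathbb R}\frac{\Psi(y)\,dy}{2\cosh\pi(x-y)},\qquad G(x)=e^{i\theta(x+i/2)},\qquad \rho=|G|^{-2}\ \text{ on }\mathbb R.\tag{2.2}$$
Since $\theta=(2\cosh(P/2))^{-1}\Psi$, we have $\theta=\tilde\theta\in\mathcal B$ and $\theta^\uparrow+\theta^\downarrow=\Psi$. Hence $\rho-1$ is a Schwartz function, and $G(x-i)=1/\overline{G(x)}=\rho(x)G(x)$ for real $x$.

**Proposition 2.1.** *One has*
$$A_\delta=\bar G A_0G+\delta b,\tag{2.3}$$
*with equality of domains. Thus $A_\delta$ is self-adjoint and $A_\delta\ge 2/\rho+\delta b$. Its essential spectrum is $[2,\infty)$.*

**Proof.** The functions $G^{\pm1}$ are bounded and holomorphic for $-1\le\operatorname{Im}x\le0$. The function $s/G=e^{i\theta(x-i/2)}$ and its reciprocal are bounded and holomorphic for $0\le\operatorname{Im}x\le1$. So $f\in\mathcal D(A_\delta)$ if and only if $g=Gf\in\mathcal D(A_0)$. In that case $T_if=\bar GT_ig$ and $\bar sT_{-i}sf=\bar GT_{-i}g$, which gives (2.3). Finally,
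$$A_\delta-\lambda=\bar G(A_0-\lambda-U)G,\qquad U=\lambda(\rho-1)-\delta\rho b,\tag{2.4}$$
and $U$ is $A_0$-compact. ∎

The eigenvalue equation has thus become
$$g(x+i)+g(x-i)=\rho(x)(\lambda-\delta b(x))g(x),\qquad x\in\mathbb R.\tag{2.5}$$
By a *solution* of (2.5) we mean one that is holomorphic for $|\operatorname{Im}x|\le1$. An eigenfunction of $A_\delta$ gives a bounded solution, since $g$, and therefore $A_0g$, lies in every Sobolev space. On setting
$$\psi(x)=\big(e^{-i\theta(x)}g(x-i/2),\ e^{i\theta(x)}g(x+i/2)\big)^T,\tag{2.6}$$
the solutions for $\delta=+$ correspond bijectively to the holomorphic $\psi$ on $S$ with
$$\psi^\uparrow=L\psi^\downarrow,\qquad L=\begin{pmatrix}0&\bar s\\-s&\lambda-b\end{pmatrix}.\tag{2.7}$$

For solutions $g_1,g_2$ with the same $\delta$ and parameters $\lambda_1,\lambda_2$, define the Casoratian on $S$ by
$$[g_1,g_2](x)=g_1(x-i/2)g_2(x+i/2)-g_1(x+i/2)g_2(x-i/2).$$
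From (2.5) we get
$$[g_1,g_2]^\uparrow-[g_1,g_2]^\downarrow=(\lambda_2-\lambda_1)\rho g_1g_2.\tag{2.8}$$
For $\lambda_1=\lambda_2$ the Casoratian therefore extends to an entire $i$-periodic function. It is constant as soon as it is $o(e^{2\pi|\operatorname{Re}x|})$. Three solutions with constant Casoratians satisfy
$$[g_1,g_2]g_3+[g_2,g_3]g_1+[g_3,g_1]g_2=0.\tag{2.9}$$

We call $(\Psi,b)\in\mathcal Q$ *admissible* if $\sigma(A_+)\cap\sigma(-A_-)=\emptyset$. This forces $\sigma(A_\delta)\subset(-2,\infty)$. Every pair with $\gamma>0$ is admissible, and by Proposition 2.1 we have $\gamma>0$ whenever $\rho|b|<2$ on $\mathbb R$.

## 3 Jost solutions and scattering data

Throughout this section $(\Psi,b)$ is admissible, $\lambda=2\cosh p$, and $0\le\operatorname{Im}p<\pi$ unless stated otherwise. We omit the index $\delta$ when it is fixed. The operator $(A_0+\lambda)^{-1}$ is convolution with
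$$\Gamma_p(x)=\frac{\sin px}{2\sinh p\,\sinh\pi x}.\tag{3.1}$$
We put
$$k_p(x)=-e^{-(\pi+ip)x}\Gamma_p(x)=\frac{1-e^{-2ipx}}{2i\sinh p\,(1-e^{2\pi x})},\tag{3.2}$$
and study the equation
$$\mu=1+K\mu,\qquad K\mu=k_p*(U\mu),\tag{3.3}$$
in $\mathcal H=L^2(\mathbb R,\langle x\rangle^{-8}dx)$, where $\langle x\rangle=(1+x^2)^{1/2}$. It is not of Volterra type. Its solvability is governed by the other operator of the pair.

**Lemma 3.1.** *If $-\lambda\notin\sigma(A_{-\delta})$, in particular if $p$ is real, then (3.3) has a unique solution. It is $C^1$ in $p$ on this set, and meromorphic for $0<\operatorname{Im}p<\pi$.*

**Proof.** Locally uniformly in $p$, both $k_p$ and $\partial_pk_p$ are $O(\langle x\rangle^2)$ on $\mathbb R$. So $K$ is a $C^1$ family of Hilbert–Schmidt operators on $\mathcal H$, holomorphic in the open strip.

Compare it with the Hilbert–Schmidt operator $K_0=-(A_0+\lambda)^{-1}U$ on $L^2(\mathbb R)$. The exponential factor in (3.2) cancels in every cyclic product of kernels. Hence $\operatorname{tr}K^n=\operatorname{tr}K_0^n$ for $n\ge2$, and
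$$\det\nolimits_2(1-K)=\det\nolimits_2(1-K_0).\tag{3.4}$$
The right side vanishes only if $A_0+\lambda+U=\bar G^{-1}(A_{-\delta}+\lambda)G^{-1}$ has a kernel. The Fredholm alternative and its analytic version now give the result. ∎

By (3.3), $U\mu$ is a Schwartz function. The only poles of $e^{ipx}k_p(x)$ in $|\operatorname{Im}x|\le1$ are at $\pm i$, with residues $\mp i/2\pi$. The Plemelj formulas therefore show that $g^r(x,p)=e^{ipx}\mu(x)$ is a solution of (2.5).

Let $p\ne0$. Then $\mu$ is bounded for $|\operatorname{Im}x|\le1$ and tends to $1$ at $+\infty$. If $\operatorname{Im}p>0$, its limit at $-\infty$ is
$$a(p)=1+\frac1{2i\sinh p}\int_{\mathbb R}U\mu\,dx.\tag{3.5}$$
For real $p$ there is an additional multiple of $e^{-2ipx}$ at $-\infty$.

Reflecting $x$ gives a second solution $g^l(x,p)\sim e^{-ipx}$ as $x\to-\infty$. Evaluating the constant Casoratian at $-\infty$, we find
$$[g^r,g^l]=2a(p)\sinh p.\tag{3.6}$$
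Evaluating it at $+\infty$ shows that $g^l$ has the same coefficient $a$. So for real $p\neq0$,
$$g^l(x,p)=a(p)e^{-ipx}+\beta(p)e^{ipx}+o(1),\qquad x\to+\infty.\tag{3.7}$$
The *reflection coefficient* of $A_\delta$ is $\mathcal R_\delta=\beta_\delta/a_\delta$.

**Proposition 3.2.** *For real $p\ne0$, a bounded solution is determined by its asymptotics at either end, and*
$$g^l(x,p)/a(p)=g^r(x,-p)+\mathcal R(p)g^r(x,p),\qquad |a|^2=1+|\beta|^2.\tag{3.8}$$
*The function $1/a$ is bounded near $p=0$. For $0<\operatorname{Im}p<\pi$,*
$$g^r_\delta(x,p)=a_\delta(p)e^{-\pi x}g^l_{-\delta}(x,i\pi-p),\qquad a_\delta(p)\,a_{-\delta}(i\pi-p)=1.\tag{3.9}$$

**Proof.** Let $p\neq0$ be real. A bounded solution that tends to $0$ at $+\infty$ has zero Casoratian with both $g^r(\cdot,\pm p)$. The Casoratian of these two is $2\sinh p$, so the solution vanishes by (2.9). The other end is treated in the same way. This yields the first formula in (3.8). The second follows by evaluating $[\tilde g^l,g^l]$ at both ends.

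The integral in (3.5) is $C^1$ at $p=0$. If it is nonzero there, then $a\to\infty$. If it is zero, then $a$ is continuous at $0$, and $|a(0)|\ge1$ by (3.8). In both cases $1/a$ is bounded near $0$.

Now let $0<\operatorname{Im}p<\pi$, with $p$ away from the poles. The function $g=e^{-\pi x}g^l_{-\delta}(x,i\pi-p)$ solves (2.5). Moreover, $e^{-ipx}g$ tends to $1$ at $-\infty$ and to $a_{-\delta}(i\pi-p)$ at $+\infty$. Hence $[g,g^l_\delta]=2\sinh p$. The Casoratian $[g,g^r_\delta]$ is $O(|e^{2ipx}|)$, so it vanishes. By (2.9) and (3.6), $g^r_\delta=a_\delta g$. Letting $x\to+\infty$ gives the second formula in (3.9). ∎

**Proposition 3.3.** *The spectrum of $A_\delta$ below $2$ consists of finitely many simple eigenvalues $2\cos\kappa$, $\kappa\in(0,\pi)$. The points $i\kappa$ are precisely the zeros of $a_\delta$. They are simple, and*
$$\operatorname*{Res}_{p=i\kappa}\frac{g^l(x,p)}{a(p)}=i\nu\,g^r(x,i\kappa),\qquad \frac1\nu=\int_{\mathbb R}\rho\,g^r(x,i\kappa)^2dx>0.\tag{3.10}$$

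**Proof.** By (3.9) and Lemma 3.1, every zero of $a_\delta$ corresponds to an eigenvalue of $A_\delta$.

Conversely, let $g/G$ be an eigenfunction with eigenvalue $2\cos\kappa$. By admissibility, Lemma 3.1 applies at $p=i\kappa$. We have $g=\Gamma*(Ug)$, where
$$\Gamma(x)=\Gamma_{i\pi-i\kappa}(x)=e^{-\kappa x}\Big(k_{i\kappa}(x)+\frac1{2\sin\kappa}\Big)=O(e^{-\kappa|x|}).$$
Split $U$ into a compactly supported part and a part $U_1$ with small $L^1$ norm. The map $g\mapsto\Gamma*(U_1g)$ is a contraction on both $L^\infty$ and $e^{-\kappa|x|}L^\infty$, so $g=O(e^{-\kappa|x|})$. Thus $e^{\kappa x}g$ lies in $\mathcal H$ and solves (3.3) with $1$ replaced by a constant. Hence $g$ is a multiple of $g^r$, and likewise of $g^l$. So the eigenvalue is simple, $g^l=\alpha g^r$ with $\alpha\ne0$, and $a(i\kappa)=0$.

At $p=i\kappa$ put $w_1=[\partial_pg^r,g^l]$ and $w_2=[g^r,\partial_pg^l]$. Then $w_1+w_2=2a'\sinh p$ and $w_1(+\infty)=w_2(-\infty)=0$. By (2.8) and Cauchy's theorem,
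$$-2\sinh p\int\rho g^rg^l\,dx=\int(w_1^\uparrow-w_1^\downarrow)\,dx=-iw_1(-\infty)=-2ia'\sinh p.$$
Therefore
$$a'(i\kappa)=-i\alpha/\nu.\tag{3.11}$$
This gives (3.10), since $g^r(x,i\kappa)$ is real on $\mathbb R$. The eigenvalues cannot accumulate at $2$, because $1/a$ is bounded near $0$. ∎

We list the eigenvalues below $2$ of both operators as $2\cos\kappa_n\in\sigma(A_{\delta_n})$, $n=1,\dots,N$. The *scattering data* are $\mathcal R_+$, $\mathcal R_-$ and the triples $(\delta_n,\kappa_n,\nu_n)$. Put
$$z_n=\delta_ne^{i\kappa_n},\qquad d_n(x)=-iz_n\nu_n^{-1}e^{2\kappa_nx}.\tag{3.12}$$
By simplicity and admissibility, $z_m\ne z_n^{\pm1}$ for $m\ne n$. This is the restriction (1.4) of Part II.

The Jost solutions can be assembled into one function of $z=e^p\notin\mathbb R$:
$$M_\delta(x,e^p)=\begin{cases}e^{-ipx}g_\delta^r(x,p),&0<\operatorname{Im}p<\pi,\\ e^{-ipx}g_\delta^l(x,-p)/a_\delta(-p),&-\pi<\operatorname{Im}p<0.\end{cases}\tag{3.13}$$
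It is bounded in $x$ and tends to $1$ as $x\to+\infty$. We write $M=M_+$. From (3.9) and $\tilde k_p=k_{-\bar p}$ we get
$$M_-(x,z)=M(x,-z),\qquad \overline{M(\bar x,1/\bar z)}=M(x,z).\tag{3.14}$$
In particular, $M$ is bounded near $z=\pm1$. Its only possible poles are simple ones at the points $1/z_n$, and (3.10) becomes
$$\operatorname*{Res}_{z=1/z_n}M(x,z)=-M(x,z_n)/d_n(x).\tag{3.15}$$

It remains to control $M$ near $z=0$ and $z=\infty$. There $U$ is of order $\lambda$, so $K$ is not small.

**Lemma 3.4.** *There is an $N_0$ such that, for each $x$ with $|\operatorname{Im}x|<1$, one has $M(x,z)=O(|z|^{N_0}+|z|^{-N_0})$ as $z\to0,\infty$ in $\mathbb C\setminus\mathbb R$.*

**Proof.** Let $0\le\operatorname{Im}p\le3\pi/4$, with $|\operatorname{Re}p|$ large. For real $x$ we have $|\lambda k_p(x)|\le c(1+\min(|p|,|x|^{-1}))$. Also $\int|\lambda|^2|2\cosh\xi+\lambda|^{-2}d\xi=O(|p|)$. So the Hilbert–Schmidt norms satisfy $\|K\|_2^2+\|K_0\|_2^2=O(|p|)$.

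Since $\operatorname{dist}(-\lambda,\sigma(A_{-\delta}))\ge c|\lambda|$, the operator
$$(1-K_0)^{-1}=1-(A_0+\lambda+U)^{-1}U$$
is uniformly bounded. The eigenvalues $e_j$ of $K_0$ thus stay away from $1$, and
$$|\det\nolimits_2(1-K_0)|=\prod_j|(1-e_j)e^{e_j}|\ge\exp\Big(-c\sum_j|e_j|^2\Big)\ge e^{-c'|p|}.$$
Now use (3.4) and Carleman's inequality [17, Section XI.6],
$$\|\det\nolimits_2(1-K)\,(1-K)^{-1}\|\le\exp\big(\tfrac12+\tfrac12\|K\|_2^2\big).$$
It follows that $g^r$, $g^l$ and $a$ are $O(e^{c|p|})$, with $c$ independent of $x$.

For large $c_1$, the function $u=c_1|\operatorname{Re}p|-\ln|a(p)|$ is therefore nonnegative and harmonic in this region, and continuous up to the real axis. It is $O(|p|)$ on that axis by (3.8), and for $\pi/4\le\operatorname{Im}p\le3\pi/4$ by (3.9).

Represent $u$ as a Poisson integral over the upper half-disc of radius $\pi/2$ about a real point $p_0$. On the arc, the Poisson kernel at $p_0+iy$, $0<y\le\pi/4$, is at most a fixed multiple of the kernel at $p_0+i\pi/4$. Hence
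$$u(p_0+iy)\le O(|p_0|)+c\,u(p_0+i\pi/4)=O(|p_0|).$$
So $1/a$ is $O(e^{c|p|})$ as well. This proves the assertion for $\operatorname{Re}z\ge0$, and (3.14) gives the rest. ∎

## 4 Uniqueness and vanishing reflection

**Theorem 4.1.** *Two admissible pairs with the same scattering data are equal.*

**Proof.** For each pair, let $\Xi(x,p)$ be the matrix whose columns are the vectors (2.6) of $g_+^r(\cdot,p)$ and $g_+^l(\cdot,p)/a_+(p)$. Its determinant is $2\sinh p$. Consider $X=\Xi_1\Xi_2^{-1}$ as a function of $\lambda$ in the plane cut along $(-\infty,-2]\cup[2,\infty)$. It is unchanged when the same column operation is applied to $\Xi_1$ and $\Xi_2$.

By (3.10), such an operation removes the pole at an eigenvalue of $A_+$. By (3.8), for real $p$ such an operation replaces the second columns by those of $g^r(\cdot,-p)$. The result is even in $p$, so $X$ has no jump across $(2,\infty)$. At $\lambda=2$ we have $X=O(|\lambda-2|^{-1/2})$, so this singularity is removable.

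By (3.14), the analogous matrix for $\delta=-$ is $\sigma_3X(-\lambda)\sigma_3$. This disposes of the other cut and the remaining poles. Thus $X$ is entire in $\lambda$.

By Lemma 3.4 and continuity in $x$, we can write $X=\sum_{j=0}^dX^{(j)}(x)\lambda^j$ on $S$, with $X^{(d)}\not\equiv0$. The factors $e^{\pm ipx}$ cancel in $X$. Interpolating at nonreal $\lambda$, we see that the coefficients are bounded and holomorphic, and that they tend to those of the identity matrix as $x\to+\infty$.

Now compare powers of $\lambda$ in $X^\uparrow L_2=L_1X^\downarrow$. Order $\lambda^{d+1}$ shows that $X^{(d)}$ is diagonal and that $X^{(d)}_{22}$ is periodic, hence constant. Suppose $d\ge1$. Then this constant is $0$. The off-diagonal entries at order $\lambda^d$ and the $11$-entry at order $\lambda^{d-1}$ give
$$X_{11}^{(d)\uparrow}=-s_2X_{12}^{(d-1)\uparrow}=\bar s_1X_{21}^{(d-1)\downarrow}=X_{11}^{(d)\downarrow}.$$
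So $X_{11}^{(d)}$ vanishes too, a contradiction. Hence $d=0$ and $X_{22}=1$. Since $\det X=1$, we get $X=1$ and $L_1=L_2$. ∎

We now recall the soliton data of Parts I–III, writing $z_n$ for their $e^{r_n}$. Take $N\ge0$ triples with $\delta_n=\pm$, $\kappa_n\in(0,\pi)$, $\nu_n>0$, and $z_m\ne z_n^{\pm1}$ for $m\ne n$. Using (3.12), set $D=\operatorname{diag}(d_n)$ and $C_{mn}=1/(z_m-1/z_n)$. Define $R$, $\tau$, $\Psi$, $b$ and $\mathcal W$ by
$$(D(x)+C)R(x)=(1,\dots,1)^T,\qquad \tau(x)=\det(1+CD(x)^{-1}),\tag{4.1}$$
$$e^{-i\Psi(x)}=1+\sum_nz_nR_n(x)=\frac{\tau(x-i)}{\tau(x)},\qquad b(x)=\sum_n\big(R_n(x-i)-R_n(x)\big),\tag{4.2}$$
$$\mathcal W(x,p)=e^{ipx}\Big(1-\sum_n\frac{R_n(x)}{e^p-1/z_n}\Big).\tag{4.3}$$
The functions $\Psi$ and $b$ are real on $\mathbb R$, and we normalize $\Psi(+\infty)=0$. The function $\mathcal W$ is an eigenfunction of the difference expression $A_+$ with eigenvalue $2\cosh p$. For real $p$, $e^{-ipx}\mathcal W$ tends to $1$ at $+\infty$ and to a number of modulus one at $-\infty$.

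We call the data *regular* if $\tau(x)\ne0$ for $-1\le\operatorname{Im}x\le0$. These are exactly the data for which Part III defines a self-adjoint operator $\hat A$ (its Lemma 2.2 and Section 4). That operator acts as the difference expression on a core spanned by the wave packets $\int\mathcal W(\cdot,p)\phi(p)\,dp$, $\phi\in C_0^\infty(\mathbb R)$, and the bound states $\mathcal W(\cdot,i\kappa_n)$ with $\delta_n=+$. Its spectrum is $[2,\infty)\cup\{2\cos\kappa_n:\delta_n=+\}$.

**Theorem 4.2.** *A pair in $\mathcal Q$ is admissible with $\mathcal R_+=\mathcal R_-=0$ if and only if it is given by (4.2) with regular data. In that case $A_+=\hat A$.*

**Proof.** Suppose that both reflection coefficients vanish. By (3.8) and (3.14), $M$ has no jump across the real $z$-axis. By Lemma 3.4 it is rational in $z$, with poles of bounded order. As in the previous proof, its Laurent coefficients at $\infty$ are bounded and holomorphic for $|\operatorname{Im}x|\le1$, and tend to those of the constant $1$ as $x\to+\infty$. Equation (2.5) reads
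$$zM(x-i,z)+z^{-1}M(x+i,z)=\rho\,(z+z^{-1}-b)M(x,z).\tag{4.4}$$
The leading coefficient at $z=\infty$ is thus multiplied by $\rho$ under $x\to x-i$. Its quotient by $G$ is periodic and bounded, hence constant. The limit at $+\infty$ then shows that $M$ has no pole at $\infty$ and that $M(x,\infty)=G(x)$. By (3.14) there is no pole at $0$ either, and $M(x,0)=\overline{G(x)}$ for real $x$. Hence
$$M(x,z)=G(x)\Big(1-\sum_n\frac{R_n(x)}{z-1/z_n}\Big),\qquad -1\le\operatorname{Im}x\le0,$$
for certain functions $R_n$. Now (3.15) is the linear system in (4.1). The value at $z=0$ gives the formula for $\Psi$ in (4.2), since $\bar G/G=\bar s$. The terms of order $z^0$ at $\infty$ in (4.4) give the formula for $b$.

To prove regularity, suppose $(D(x_0)+C)v=0$ with $-1\le\operatorname{Im}x_0\le0$. The three functions
$$F_0(z)=\sum_n\frac{v_n}{z-1/z_n},\qquad F_1(z)=M(x_0,z),\qquad F_2(z)=z^{-1}M(x_0+i,z)$$
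all satisfy (3.15) with $x=x_0$. For $F_2$ this uses $d_n(x+i)=z_n^2d_n(x)$. Consequently
$$\Omega_{jk}(z)=\frac{F_j(z)F_k(1/z)-F_j(1/z)F_k(z)}{z-1/z}$$
has no poles in $\mathbb C^*$. Both $\Omega_{01}$ and $\Omega_{02}$ vanish at $0$ and $\infty$, so they vanish identically. But $\Omega_{12}=1$ by (3.6). Thus $F_0=0$ and $v=0$.

Conversely, take regular data. Since $R$ tends to its limits exponentially fast, $(\Psi,b)\in\mathcal Q$. The function $\tau\mathcal W$ is entire in $x$. So $\mathcal W$ is holomorphic for $-1\le\operatorname{Im}x\le0$, and $s\mathcal W$ is holomorphic for $0\le\operatorname{Im}x\le1$. The core of $\hat A$ therefore lies in $\mathcal D(A_+)$. Both operators are self-adjoint and agree on this core, so they coincide.

Reversing all signs $\delta_n$ changes the signs of $C$, $D$, $R$ and $b$, and preserves $\tau$ and $\Psi$. Hence $A_-$ is the operator of Part III for the reversed data. The condition $z_m\ne1/z_n$ now says that the pair is admissible.

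Finally, for real $p\ne0$ we have $G\mathcal W=g_+^r$ by Proposition 3.2. So $|a_+|=1$, and $\beta_+=0$ by (3.8). The reversed data give $\beta_-=0$. ∎

## 5 Time dependence of the scattering data

We call $\Psi$ a *smooth solution* of (1.2) on an interval $I\ni0$ if $(\Psi,\dot\Psi)\in\mathcal Q$ for all $t\in I$, if $e^{i\Psi}=q^\downarrow$ for some $q\in C^\infty(I;\mathcal B)$, and if
$$\ddot\Psi=-2\operatorname{Im}\,(q\tilde q)^\uparrow.\tag{5.1}$$
This is (1.2) for real $x$, since $q^\uparrow$ is the continuation $e^{i\Psi(x+i)}$. Note that $\Psi(x,-t)$ is again a smooth solution, with $A_+$ and $A_-$ interchanged.

For any $q\in C(I;\mathcal B)$, let $Y(x,t,\lambda)$, $x\in S$, solve the Dirac system in the time variable
$$\dot Y=QY,\qquad Y|_{t=0}=1,\qquad Q=\begin{pmatrix}-i\lambda/2&i\tilde q\\-iq&i\lambda/2\end{pmatrix}.\tag{5.2}$$
Let $L(t)$ have the form (2.7), with $|s|=1$ and $b$ real. Multiplying out shows that $\dot L=Q^\uparrow L-LQ^\downarrow$ holds for all $\lambda$ if and only if
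$$s=q^\downarrow,\qquad \dot s=ibs,\qquad \dot b=-2\operatorname{Im}\,(q\tilde q)^\uparrow.\tag{5.3}$$
Thus (5.3) is equivalent to
$$L(t)=Y^\uparrow L(0)(Y^\downarrow)^{-1}.\tag{5.4}$$

**Theorem 5.1.** *Along a smooth solution, the spectra of $A_+$ and $A_-$ are constant. If the initial pair is admissible, then $a_\pm$ are constant and*
$$\mathcal R_\delta(p,t)=e^{-2i\delta t\sinh p}\,\mathcal R_\delta(p,0),\qquad \nu_n(t)=e^{2\delta_nt\sin\kappa_n}\,\nu_n(0).\tag{5.5}$$

**Proof.** By time reversal we may take $\delta=+$. The matrices $Y^{\pm1}$ are bounded and holomorphic on $S$. By (5.4), $\psi\mapsto Y\psi$ is a bijection between the solutions of (2.7) at times $0$ and $t$. It preserves $H^2(S)^2$, hence the eigenvalues, and hence the spectrum.

The limits $q(\pm\infty)=e^{2i\theta(\pm\infty)}$ do not depend on $t$. At either end, the vector (2.6) of $e^{ipx}$ is an eigenvector of the limit of $Q$, with eigenvalue $-i\sinh p$. So $Y$ multiplies each asymptotic wave $e^{ipx}$ by $e^{-it\sinh p}$.

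For real $p$, (3.7) and Proposition 3.2 now show that $a$ is constant and that $\beta$ is multiplied by $e^{-2it\sinh p}$. By analyticity, $a$ is constant in the whole strip. For a bound state, the factor $\alpha$ in $g^l=\alpha g^r$ is multiplied by $e^{2t\sin\kappa}$. By (3.11), so is $\nu$. ∎

The second formula in (5.5) is the time dependence (2.10) of Part II, which is postulated there.

## 6 The Cauchy problem

For the ratio $n=\psi_1/\psi_2$, the linear problems (2.7) and (5.2) become
$$n^\uparrow(\lambda-b-sn^\downarrow)=\bar s,\tag{6.1}$$
$$\dot n=-i\lambda n+i\tilde q+iqn^2.\tag{6.2}$$
We call $(\Psi,b)\in\mathcal Q$ *compatible* if (6.1) has a formal solution $\sum_{k\ge1}n_k\lambda^{-k}$ with all $n_k\in\mathcal B$. This means that the recursion
$$n_1^\uparrow=\bar s,\qquad n_{k+1}^\uparrow=bn_k^\uparrow+s\sum_{j+l=k}n_j^\uparrow n_l^\downarrow\tag{6.3}$$
can be solved in $\mathcal B$. It can, for example, whenever $\Psi'$ and $b$ are entire and decay rapidly in every horizontal strip. The substitution $n(\lambda)\to-n(-\lambda)$ shows that compatibility is invariant under $b\to-b$.

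A smooth solution is compatible at each time. Indeed, (6.2) has a unique formal solution, given by
$$n_1=\tilde q,\qquad n_{k+1}=i\dot n_k+q\sum_{j+l=k}n_jn_l.\tag{6.4}$$
Since $\dot L=Q^\uparrow L-LQ^\downarrow$, the series $\bar s/(\lambda-b-sn^\downarrow)$ solves (6.2) on the upper edge of $S$. So it equals $n^\uparrow$.

Our first step is to turn the formal series into a true solution. Let $\omega(\lambda)=\sum_{k\ge1}\omega_k\lambda^{-k}$ be the root of $\omega(\lambda-\omega)=1$ that vanishes at $\infty$.

**Lemma 6.1.** *For a compatible pair there is an $h\in C^\infty([0,\infty);\mathcal B)$, with $|h(x,u)|\le ce^{cu}$, such that*
$$n(x,\lambda)=-i\int_0^\infty e^{i\lambda u}h(x,u)\,du\tag{6.5}$$
*solves (6.1) for large $\operatorname{Im}\lambda$. For $\lambda=iy$ with $y$ large, it is the unique solution with $|n|\le1$ and $n-\omega n_1\in H^2(S)$.*

**Proof.** We begin with uniqueness. The difference $w$ of two such solutions $n,\check n$ satisfies
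$$w^\downarrow=(\lambda-b-sn^\downarrow)(\lambda-b-s\check n^\downarrow)\,w^\uparrow.$$
The coefficient has negative real part for large $y$. But Plancherel's theorem gives $\int w^\downarrow\overline{w^\uparrow}\,dx=\int|w|^2dx\ge0$. Hence $w=0$.

For existence, fix integers $j\ge1$ and $\ell\ge3$. By (6.3), $n_k-\omega_kn_1$ decays rapidly at both ends. Put
$$\hat n=\omega n_1+\sum_{k=2}^\ell(n_k-\omega_kn_1)\lambda^{-k},\qquad E=\bar s-\hat n^\uparrow(\lambda-b-s\hat n^\downarrow).$$
Then $E=O(\lambda^{-\ell})$ in the Schwartz space. We seek $n=\hat n+w$, and take $v=\lambda w^\uparrow-\lambda^{-1}w^\downarrow$ as the unknown. Let $m$ be the Fourier multiplier with symbol $m(\xi)=(1-\lambda^{-2}e^\xi)^{-1}$. Then $w^\uparrow=\lambda^{-1}mv$ and $w^\downarrow=\lambda(m-1)v$, and (6.1) becomes
$$v=E+\lambda^{-1}(b+s\hat n^\downarrow)\,mv+(\lambda s\hat n^\uparrow-1)(m-1)v+s\,(mv)\,((m-1)v).\tag{6.6}$$

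Set $\epsilon=\operatorname{Im}\lambda/|\lambda|$ and use the norm
$$\|v\|=\sum_{k\le j}\|\langle\epsilon x\rangle^j\partial_x^kv\|_{L^2}.$$
Products are bounded in this norm, uniformly in $\epsilon$. From $|m|\le1/\epsilon$ and $m'=m(m-1)$ we get $|m^{(k)}|\le c_k\epsilon^{-k-1}$. So the operator $m$ has norm at most $c/\epsilon$.

The coefficient functions in the two linear terms of (6.6) are $O(1/\lambda)$, together with their $x$-derivatives. These terms therefore have operator norm at most $c/\operatorname{Im}\lambda$. On a ball of radius $c|\lambda|^{-\ell}$, the quadratic term has Lipschitz constant $O(|\lambda|^{2-\ell})$. For large $\operatorname{Im}\lambda$, the contraction principle thus gives a solution with $\|v\|=O(|\lambda|^{-\ell})$. It is holomorphic in $\lambda$ by the implicit function theorem.

By the uniqueness part and analyticity, the solutions for different $j,\ell$ agree. In the norm with $\epsilon=1$, the boundary values of $w$ are $O(|\lambda|^{j+2-\ell})$. So, to any given order and in any given seminorm of $\mathcal B$, the function $n$ has the expansion $\sum n_k\lambda^{-k}$ uniformly on some upper half-plane. Laplace inversion now yields $h$. ∎

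Fix compatible initial data $(\Psi_0,b_0)$, with the corresponding $h$. Define the kernel and Fredholm determinant
$$\mathcal K_x(u,v)=\int_0^{\min(u,v)}\tilde h(x,u-r)\,h(x,v-r)\,dr,\qquad \Delta(x,t)=\det\big(1-\mathcal K_x|_{[0,t]}\big).\tag{6.7}$$
The determinant is holomorphic in $x$, and continuous on $\hat S\times[0,\infty)$, where $\hat S=S\cup\{\pm\infty\}$ is compact. Transposition shows that $\tilde\Delta=\Delta$. Let $t_*\in(0,\infty]$ be the first time at which $\Delta$ has a zero in $\hat S$.

Let $H$ and $\tilde H$ be the Volterra convolutions with $h$ and $\tilde h$ on $[0,t]$, so that $\mathcal K=\tilde HH^T$. For $t<t_*$ define
$$\varphi_t=(1-\mathcal K)^{-1}\tilde h,\qquad \chi_t=H^T\varphi_t,\qquad q(x,t)=\varphi_t(t).\tag{6.8}$$
The functions $\tilde\varphi_t$ and $\tilde\chi_t$ arise by interchanging $h$ and $\tilde h$. In particular $\tilde\varphi_t=h+H\tilde\chi_t$.

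After $[0,t]$ is rescaled to $[0,1]$, the operator $\mathcal K$ depends smoothly on $(x,t)$, and all derivatives involving $x$ decay rapidly. The inverse of $1-\mathcal K$ is bounded on compact subsets of $\hat S\times[0,t_*)$. Hence $q\in C^\infty([0,t_*);\mathcal B)$.

**Lemma 6.2.** *For $t<t_*$ one has*
$$\ln\Delta(x,t)=-\int_0^t(t-t')\,(q\tilde q)(x,t')\,dt'.\tag{6.9}$$
*If $Y$ solves (5.2) with this $q$, then*
$$\Phi=Y\begin{pmatrix}1&n\\0&1\end{pmatrix}e^{i\lambda t\sigma_3/2}\tag{6.10}$$
*equals $1+O(1/\operatorname{Im}\lambda)$ for large $\operatorname{Im}\lambda$.*

**Proof.** Let $(Jf)(u)=f(t-u)$. Then $H^T=JHJ$ and $\mathcal K(\cdot,t)=\tilde HJh$. Therefore
$$(1-\mathcal K)^{-1}\mathcal K(\cdot,t)=\tilde HJ(1-H\tilde H^T)^{-1}h=J\tilde\chi_t.$$
Differentiating the integral equations for $\varphi_t$ and $\chi_t$ now gives
$$\partial_t\varphi_t=q\,J\tilde\chi_t,\qquad \partial_t\chi_t=q\,J(h+H\tilde\chi_t)=q\,J\tilde\varphi_t.\tag{6.11}$$
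The derivative $\partial_t\ln\Delta$ is minus the resolvent kernel at $(t,t)$, which is $-\tilde\chi_t(0)$. This vanishes at $t=0$, and $\partial_t\tilde\chi_t(0)=q\tilde q$ by (6.11). So (6.9) follows.

By (6.11) and $\chi_t(t)=0$, the solution of (5.2) is
$$Y=e^{-i\lambda t\sigma_3/2}\begin{pmatrix}1+\int_0^t\tilde\chi_te^{i\lambda u}du&i\int_0^t\tilde\varphi_te^{i\lambda u}du\\-i\int_0^t\varphi_te^{-i\lambda u}du&1+\int_0^t\chi_te^{-i\lambda u}du\end{pmatrix}.$$
This settles the first column of $\Phi$. Extend $\tilde\chi_t$ by zero. The relations $\tilde\varphi_t=h+H\tilde\chi_t$ and $\chi_t=H^T\varphi_t$ reduce the second column to
$$\Phi_{12}=-i\int_t^\infty(h+h*\tilde\chi_t)(u)\,e^{i\lambda(u-t)}du,\qquad \Phi_{22}=1-\int_0^\infty e^{i\lambda u}\int_0^t\varphi_t(v)h(u+v)\,dv\,du.$$
These have the asserted behavior. ∎

**Theorem 6.3.** *A pair $(\Psi_0,b_0)\in\mathcal Q$ is the initial value $(\Psi,\dot\Psi)|_{t=0}$ of a smooth solution if and only if it is compatible. The solution is unique. It exists for $0\le t<t_*$, and is given there by*
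$$\Psi(x,t)=\Psi_0(x)+t\,b_0(x)+2\arg\Delta(x+i/2,t),\tag{6.12}$$
*with the argument continued from $0$ at $t=0$. Negative times are obtained by changing the signs of $b_0$ and $t$.*

**Proof.** We have already seen that compatibility is necessary.

*Existence.* Take $q$ from (6.8), and *define* $L(t)$ by (5.4). This matrix is entire in $\lambda$ and has determinant $1$. By (6.1) and (6.10), for large $\operatorname{Im}\lambda$,
$$L(t)=\Phi^\uparrow\begin{pmatrix}s_0n^\uparrow&0\\-s_0e^{i\lambda t}&\lambda-b_0-s_0n^\downarrow\end{pmatrix}(\Phi^\downarrow)^{-1}.\tag{6.13}$$
So $L(t)=O(\lambda)$ in an upper half-plane. From (5.2) we have $\sigma_1\overline{Y^\uparrow(\bar\lambda)}\sigma_1=Y^\downarrow(\lambda)$, and hence
$$\sigma_1\overline{L(t,\bar\lambda)}\sigma_1=L(t,\lambda)^{-1}.\tag{6.14}$$
This gives the same bound in a lower half-plane. In the strip between them, $Y$ is bounded. By Liouville's theorem $L(t)$ is affine in $\lambda$, and by (6.13) its leading coefficient is $\operatorname{diag}(0,1)$.

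Now $\det L=1$ and (6.14) force $L(t)$ to have the form (2.7), with $|s|=1$ and $b$ real. Thus (5.3) holds. Since $q^\uparrow-q^\downarrow$ is a Schwartz function, so is $\dot b$. Therefore $\Psi=\Psi_0+\int_0^tb\,dt'$ is a smooth solution. Comparing (5.1) with (6.9) gives (6.12).

The solutions for $t\ge0$ and $t\le0$ join smoothly, because (6.3) and (6.4) determine all time derivatives of $q$ at $t=0$.

*Uniqueness.* Consider any smooth solution on $[0,t_1]$ with the given data, and let $\lambda=iy$ with $y$ large. Solve (6.2) backwards, starting from the function that Lemma 6.1 provides at time $t_1$. The disc $|n|\le1$ is backward invariant once $y>2\sup|q|$.

By (5.4), the function reached at $t=0$ solves (6.1). It differs from $\omega n_1$ by an element of $H^2(S)$. Indeed, it depends in a Lipschitz way on the coefficients and the final value, and $\omega n_1(\pm\infty)$ are stationary solutions of the limiting equations. By Lemma 6.1, it is the function (6.5).

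Hence $\psi=Y(n,1)^T$ satisfies $|\psi_1|\le|\psi_2|$ on $[0,t_1]$. The second row of (5.2) then shows that $e^{yt/2}\psi$ is bounded as $y\to\infty$. Since also $\|Y\|\le ce^{yt/2}$, the matrix (6.10) is bounded as $y\to\infty$.

For two solutions and real $x$, it follows that $Y_1Y_2^{-1}=\Phi_1\Phi_2^{-1}$ is bounded on the positive imaginary $\lambda$-axis. By the $\sigma_1$-symmetry it is bounded on the negative one. It is entire of exponential type, and it tends to $1$ along the real axis by the Riemann–Lebesgue lemma. The Phragmén–Lindelöf principle gives $Y_1=Y_2$. So $q_1=q_2$ on $\mathbb R$, and hence on $S$. ∎

## 7 Global solutions and collapse

We need one elementary estimate. Let $F$ be smooth, holomorphic and zero-free on $S$, positive on $\mathbb R$, and with $F'/F$ bounded. The maximum principle applies to $\partial_x\arg F=-\partial_y\ln|F|$, and gives
$$\big|\ln|F(x+iy)|-\ln F(x)\big|\le\tfrac12\|\partial_x\arg F^\uparrow\|_\infty,\qquad x\in\mathbb R,\ |y|\le\tfrac12.\tag{7.1}$$

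**Theorem 7.1.** *If $t_*<\infty$, then $\|\Psi'(\cdot,t)\|_\infty\to\infty$ as $t\to t_*$. If the data are compatible and $\gamma>0$, then the smooth solution exists for all $t\in\mathbb R$. This applies in particular to all compatible data with $b_0=0$.*

**Proof.** Suppose $t_*<\infty$. Since $|q(\pm\infty,t)|=1$, (6.9) gives $\Delta(\pm\infty,t_*)=e^{-t_*^2/2}\ne0$. By Hurwitz's theorem, $\Delta(\cdot,t_*)$ has no zero in the interior of $S$. So $q$ and $\ln\Delta$ are bounded on $\mathbb R\times[0,t_*)$, and $\Delta(\cdot,t_*)$ vanishes somewhere on the boundary of $S$. Applying (7.1) to $\Delta$ and using (6.12), we obtain the first assertion.

Now let $\gamma>0$. By Theorem 5.1, $\gamma$ does not depend on $t$. Put $\Lambda=1+\sup_{x\in\mathbb R}|q(x,t)|$. We claim that
$$\|\Psi'(\cdot,t)\|_\infty\le2\Lambda+4\Lambda^2/\gamma.\tag{7.2}$$
Fix $x_0\in\mathbb R$, and consider
$$f(x)=\frac{\overline{s(x)}-\overline{s(x_0)}}{x-x_0},\qquad s(x)f(x)=\frac{1-\overline{s(x_0)}\,s(x)}{x-x_0}.$$
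These formulas show that $f\in\mathcal D(A_\pm)$. Hence
$$\gamma\|f\|^2\le(f,(A_++A_-)f)=2\|f^\downarrow\|^2+2\|(sf)^\uparrow\|^2\le8\pi\Lambda^2.$$
On the other hand,
$$\|f\|^2=2\operatorname{Re}\ \mathrm{p.v.}\!\int_{\mathbb R}\frac{1-\overline{s(x_0)}\,s(x)}{(x-x_0)^2}\,dx.$$
The integrand has residue $-i\Psi'(x_0)$ at $x_0$. Moving the contour to $\operatorname{Im}x=1/2$ gives
$$\big|\,\|f\|^2-2\pi\Psi'(x_0)\big|\le4\pi\Lambda,$$
and (7.2) follows.

If $t_*$ were finite, $\Lambda$ would stay bounded, and (7.2) would contradict the first assertion. Time reversal preserves $\gamma$, so the solution is global in both directions. For $b_0=0$, Proposition 2.1 gives $\gamma>0$. ∎

To test the condition $\gamma>0$, consider the solution of Part II with one right-moving and one left-moving soliton, with parameters $\kappa_+$ and $\kappa_-$. Put $\kappa=(\kappa_++\kappa_-)/2$ and $\kappa'=(\kappa_+-\kappa_-)/2$. The restriction on the data is $\kappa\ne\pi/2$. From (4.1) and (5.5),
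$$\tau=1+u_++u_-+\frac{\cos^2\kappa'}{\cos^2\kappa}\,u_+u_-,\qquad u_\delta=\frac{\nu_\delta}{2\sin\kappa_\delta}\,e^{-2\kappa_\delta(x+i/2)+2\delta t\sin\kappa_\delta}.\tag{7.3}$$

**Proposition 7.2.** *For large negative $t$ this is a smooth solution, with $\gamma=4\cos\kappa\cos\kappa'$. It remains smooth for all times if $\gamma>0$. If $\gamma<0$, that is, if $\kappa_++\kappa_->\pi$, then $\|\Psi'\|_\infty$ becomes infinite in finite time.*

**Proof.** For $-1\le\operatorname{Im}x\le0$ we have $|\arg u_\delta|\le\kappa_\delta<\pi$. When $|t|$ is large, at each $x$ one of $|u_\pm|$ is very large or very small. Then $\tau$ is, up to a small relative error, a nonzero multiple of $1+cu_\delta$ for the other index $\delta$ and some $c>0$. So the data are regular.

As long as the data remain regular, $q=\tau(x+i/2)/\tau(x-i/2)$ lies in $\mathcal B$, and the solution is smooth. Theorem 4.2 gives $\gamma=2\cos\kappa_++2\cos\kappa_-$, which is the stated value.

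If regularity is lost at some first time, apply (7.1) to $F=\tau(\cdot-i/2)$. Here $\arg F^\uparrow=\Psi/2$, so $\|\Psi'\|_\infty$ tends to infinity at that time. For $\gamma>0$ this is excluded by Theorems 6.3 and 7.1.

For $\gamma<0$, choose the real $(x,t)$ at which $|u_+|=|u_-|=-\cos\kappa/\cos\kappa'$. There
$$\tau=1-2e^{-i\kappa}\cos\kappa+e^{-2i\kappa}=0,$$
so regularity is indeed lost. ∎

Every value in $(-4,0)$ occurs as $\gamma$ in this family, so the threshold in Theorem 7.1 cannot be lowered. The existence of non-regular data is mentioned in Part III. Proposition 7.2 shows that the statement in Section 2 of Part II that $\Psi$ is real-analytic on $\mathbb R^2$ needs a restriction. The quotient $\tau(x-i,t)/\tau(x,t)$ has modulus one, but it can have a point of indeterminacy.

We have not determined the range of the scattering map, nor the long-time behavior of solutions with reflection. We also do not know whether every smooth solution with $\gamma<0$ becomes singular in at least one time direction.

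## References

[1] S. N. M. Ruijsenaars, Reflectionless analytic difference operators I. Algebraic framework, *J. Nonlinear Math. Phys.* **8** (2001), arXiv:nlin/0101058.

[2] S. N. M. Ruijsenaars, Reflectionless analytic difference operators II. Relations to soliton systems, *J. Nonlinear Math. Phys.* **8** (2001), 256–287.

[3] S. N. M. Ruijsenaars, Reflectionless analytic difference operators III. Hilbert space aspects, *J. Nonlinear Math. Phys.* **9** (2002), arXiv:nlin/0211030.

[4] S. N. M. Ruijsenaars, A new class of reflectionless second-order AΔOs and its relation to nonlocal solitons, *Regul. Chaotic Dyn.* **7** (2002), 351–391.

[5] S. Haworth and S. Ruijsenaars, Hilbert space theory for relativistic dynamics with reflection. Special cases, *J. Integrable Syst.* (2016), arXiv:1607.06675.

[6] P. Deift and E. Trubowitz, Inverse scattering on the line, *Comm. Pure Appl. Math.* **32** (1979), 121–251.

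[7] L. D. Faddeev and L. A. Takhtajan, On the spectral theory of one functional-difference operator from conformal field theory, arXiv:1408.0307.

[8] Y. Kodama, M. J. Ablowitz and J. Satsuma, Direct and inverse scattering problems of the nonlinear intermediate long wave equation, *J. Math. Phys.* **23** (1982), 564–576.

[9] P. Perry and Y. Wu, The direct scattering transform for the intermediate long wave equation, arXiv:2609.32598.

[10] R. Killip, M. Vişan and Y. Wu, A Jost–Pais theorem for the intermediate long wave equation, arXiv:2610.24966.

[11] A. C. Newell, *Solitons in Mathematics and Physics*, SIAM, Philadelphia, 1985.

[12] G. Carlet, B. Dubrovin and Y. Zhang, The extended Toda hierarchy, *Mosc. Math. J.* **4** (2004), arXiv:nlin/0306060.

[13] M. G. Krein, Continuous analogues of propositions on polynomials orthogonal on the unit circle, *Dokl. Akad. Nauk SSSR* **105** (1955), 637–640.

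[14] F. Gesztesy and A. Sakhnovich, The inverse approach to Dirac-type systems based on the $A$-function concept, arXiv:1903.00779.

[15] Ya. V. Mykytyuk and D. V. Puyda, On the accelerants of non-self-adjoint Dirac operators, arXiv:1410.3210.

[16] C. Bennewitz, A proof of the local Borg–Marchenko theorem, *Comm. Math. Phys.* **218** (2001), 131–132.

[17] N. Dunford and J. T. Schwartz, *Linear Operators, Part II*, Interscience, New York, 1963.
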